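# Vector Airborne Platform Calibration at the Gyroscope Noise Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector aeromagnetic surveying and navigation need the aircraft's permanent, induced and eddy-current fields removed in all three components. Hager, Bryne and Jukić recently concluded that this calibration is intrinsically first-order sensitive to attitude errors, with typical residuals of 50–100 nT.

We show that the sensitivity belongs to their regression and not to the calibration problem. The known field magnitude determines the full 21-coefficient Tolles-Lawson model up to a constant rotation and a small delay, and gyroscope rates determine these. We give an estimator with no attitude in its equations and derive its error, which decreases with flight time. A minimax lower bound matches this error, including the constant, for an ideal magnetometer and generic eddy coefficients in the small-noise limit.

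For the same tactical-grade gyroscope noise and an 11-minute flight evaluated in closed form, the optimal vector error is 0.86 nT. A variant that tolerates magnetometer errors reaches 0.88 nT, and at most 1.1 nT with bias drift. All results are analytical.

## I. Introduction

Vector magnetometers observe field directions that scalar instruments miss, which makes them attractive for magnetic mapping and navigation. Quantum vector sensors are now approaching the required sensitivity. Whether an aircraft can exploit it depends on how well its own field can be removed in three dimensions.

### A. Recent Advances in Magnetometer Calibration

Without eddy currents, calibration needs no attitude reference. The field magnitude determines the permanent and induced terms up to a rotation [1]. Wu and Luo recovered this rotation from gyroscope rates [2], and Wu et al. proved global observability [3]. Maximum-likelihood, factor-graph and maximum a posteriori estimators are also available [4]–[6].

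These works use a static model with 12 magnetic coefficients and evaluate its accuracy numerically or experimentally. We take from them the principle of combining a magnitude constraint with a rate constraint.

### B. Platform Calibration

The Tolles-Lawson (TL) model [7] adds nine eddy-current coefficients, which make the platform response dynamic. Hager, Bryne and Jukić [8] fitted its vector form by regression on a proxy for the body-frame background field. They showed that a proxy direction error $\alpha$ produces an error of about $B_e\alpha$, or 87 nT for $0.1^\circ$. They concluded that better magnetometers cannot remove this bottleneck. Yang and Bar-Shalom [9] subsequently cited this estimate and found a linear vector calibration inferior to a scalar one on flight data.

### C. Main Contribution

We replace the error $B_e\alpha$ by

$$B_e\,\sigma\sqrt{\operatorname{tr}(\mathbf\Gamma\mathbf J^{-1})/T},$$

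where $\sigma$ is the gyroscope's angular random walk, $T$ is the flight time, and $\mathbf\Gamma,\mathbf J$ are small matrices set by the maneuver. We identify what the magnitude leaves undetermined when eddy currents are present, construct an estimator with this error, and prove that it cannot be improved. To our knowledge, these results are new for the full TL model. The lower bound also applies to the static model.

### D. Organization

Sec. II derives the estimator and both bounds. Secs. III and IV treat further sensor errors and an explicit flight. Sec. V evaluates the resulting accuracy.

## II. Vector Tolles-Lawson Calibration

### A. Notation

**Table I. Notation**

| Symbol | Meaning |
|---|---|
| $\mathbf B_e^b=B_e\mathbf u$ | Body-frame background field, $\lVert\mathbf u\rVert=1$ |
| $\boldsymbol\omega$ | Body-frame angular rate relative to the Earth |
| $\mathbf x=(\mathbf p,\mathbf N,\mathbf E)$ | Permanent, induced and eddy coefficients |
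| $\mathbf S,\ \mathbf K$ | $\mathbf I+\mathbf N,\ \ \mathbf S^{-1}\mathbf E$ |
| $\mathbf e_x,\mathbf e_y,\mathbf e_z$ | Coordinate unit vectors |
| $\langle\cdot\rangle$ | Time average over the calibration record |
| $\lVert\cdot\rVert$ | Euclidean or spectral norm |
| Prime | Value for trial coefficients $\mathbf x'$ |

The gyroscope triad defines the body frame. The record consists of finitely many legs of total duration $T$.

### B. The Tolles-Lawson Model

The magnetometer and gyroscope deliver

$$\mathbf m=\mathbf p+B_e(\mathbf S\mathbf u+\mathbf E\dot{\mathbf u})+\mathbf n,\tag{1}$$

$$\mathbf y=\boldsymbol\omega+\boldsymbol\beta+\boldsymbol\eta,\qquad \dot{\mathbf u}=\mathbf u\times\boldsymbol\omega.\tag{2}$$

We make three assumptions.

- The background is constant in the Earth frame during calibration, as in the simulations of [8]. Its magnitude $B_e$ is known.
- The bias $\boldsymbol\beta$ is an unknown constant. The noise $\boldsymbol\eta$ is white and Gaussian with two-sided density $\sigma^2$ per axis.
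- On each leg, $\boldsymbol\omega$ is smooth, and the unit vector $\mathbf u$ and the error $\mathbf n$ are segments of bounded signals band-limited to angular frequency $\Omega$. The matrix $\mathbf S$ is invertible and $\Omega\lVert\mathbf K\rVert<1$.

Bernstein's inequality [10] states that such signals obey $\sup\lVert\dot{\mathbf f}\rVert\le\Omega\sup\lVert\mathbf f\rVert$. The series $\mathcal D_{\mathbf K}=\sum_{j\ge0}(-\mathbf K\,d/dt)^j$ therefore converges and inverts $\mathbf I+\mathbf K\,d/dt$. We compensate by

$$\mathbf u'=\mathcal D_{\mathbf K'}\,\mathbf S'^{-1}(\mathbf m-\mathbf p')/B_e.\tag{3}$$

This needs no attitude and is exact for $\mathbf x'=\mathbf x$ and $\mathbf n=\mathbf 0$. As in [8], accuracy is measured by the body-frame vector residual:

$$\varepsilon_{\rm vec}^2=B_e^2\,\mathbb E\langle\lVert\mathbf u'-\mathbf u\rVert^2\rangle.\tag{4}$$

#### 1) Error modes

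For $\mathbf n=\mathbf 0$,

$$\mathbf u'=\mathbf c+\mathbf L\mathbf u+\mathcal D_{\mathbf K'}\mathbf H\dot{\mathbf u},\tag{5}$$

where $\mathbf c=\mathbf S'^{-1}(\mathbf p-\mathbf p')/B_e$, $\mathbf L=\mathbf S'^{-1}\mathbf S$ and $\mathbf H=\mathbf L\mathbf K-\mathbf K'\mathbf L$. Applying $\mathbf I+\mathbf K'd/dt$ to both sides verifies this identity. Small coefficient errors thus correspond one-to-one to triples $(\mathbf c,\mathbf M,\mathbf H)$, with $\mathbf M=\mathbf L-\mathbf I$, and produce the error modes

$$\mathbf d=\mathbf c+\mathbf M\mathbf u+\mathcal D_{\mathbf K}\mathbf H\dot{\mathbf u}.\tag{6}$$

These comprise three *rotation modes* $\mathbf q\times\mathbf u$, one *delay mode* $\tau\mathcal D_{\mathbf K}\dot{\mathbf u}$, and 17 *shape modes* with symmetric $\mathbf M$ and traceless $\mathbf H$. We call $\mathbf u\cdot\mathbf d$ the radial part of a mode.

The rotation modes are tangent to an exact symmetry. For any constant rotation $\mathbf Q$, the substitution

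$$(\mathbf p,\mathbf S,\mathbf E,\mathbf u)\mapsto(\mathbf p,\mathbf S\mathbf Q^\top,\mathbf E\mathbf Q^\top,\mathbf Q\mathbf u)\tag{7}$$

leaves $\mathbf m$ unchanged.

#### 2) Calibration equations

Define the magnitude and rate residuals

$$r_1=\tfrac12(\lVert\mathbf u'\rVert^2-1),\qquad \mathbf r_2=\dot{\mathbf u}'-\mathbf u'\times(\mathbf y-\boldsymbol\beta').$$

We obtain $(\mathbf x',\boldsymbol\beta')$ by Newton's method from the 24 equations

$$\langle(\mathbf u'\cdot\mathbf d_i')\,r_1\rangle=0,\qquad \langle(\mathbf u'\times\mathbf a_j)\cdot\mathbf r_2\rangle=0.\tag{8}$$

Let $\tilde{\boldsymbol\omega}$ be a linearly smoothed copy of $\mathbf y$. Its smoothing width shrinks slowly enough that $\tilde{\boldsymbol\omega}\to\boldsymbol\omega+\boldsymbol\beta$ in $C^2$ as $\sigma\to0$. There are two variants, named after the number of coefficients that each sensor supplies.

- **18+3:** The $\mathbf d_i'$ span the shape and delay modes. The $\mathbf a_j$ are the six vectors $\mathbf e_i\times\tilde{\boldsymbol\omega}$ and $\mathbf e_i$.
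- **17+4:** The $\mathbf d_i'$ span only the shape modes, and $d\tilde{\boldsymbol\omega}/dt$ is added to the $\mathbf a_j$.

#### 3) Excitation

We use the following conditions on the record. Sec. IV verifies them for an explicit flight.

**(E1)** There is a finite $\kappa$ such that, for all symmetric $\mathbf W$, vectors $\mathbf a$ and traceless $\mathbf C$,

$$\lVert\mathbf W\rVert+2\lVert\mathbf a\rVert+2\Omega\lVert\mathbf C\rVert\le\kappa\sup_t\left|\mathbf u^\top\mathbf W\mathbf u+2\mathbf a\cdot\mathbf u+2\mathbf u^\top\mathbf C\dot{\mathbf u}\right|.$$

This says that the scalar TL regressors are linearly independent once the known redundant eddy term [7] is removed.

**(E2)** The function $\mathbf u\times(\mathbf q\times\boldsymbol\omega+\tau\dot{\boldsymbol\omega}+\mathbf b)$ vanishes identically only if the constants $\mathbf q,\tau,\mathbf b$ are zero.

**(E3)** The radial parts of the 18 shape and delay modes are linearly independent.

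Condition (E3) holds for almost every $\mathbf K$ if (E1) holds and some function $\mathbf u^\top\mathbf K_0\ddot{\mathbf u}$ lies outside the span of the regressors in (E1). Indeed, for $\mathbf K=s\mathbf K_0$ we have $\mathbf u\cdot\mathcal D_{\mathbf K}\dot{\mathbf u}=-s\,\mathbf u^\top\mathbf K_0\ddot{\mathbf u}+O(s^2)$. The Gram determinant is then nonzero for small $s\ne0$. It is analytic in $\mathbf K$, so it vanishes only on a null set.

Write $\boldsymbol\zeta=\mathbf q$, with $\tau=0$, for $k=3$, and $\boldsymbol\zeta=(\mathbf q,\tau)$ for $k=4$. Define $k\times k$ matrices by

$$\begin{aligned}\boldsymbol\zeta^\top\mathbf\Gamma_k\boldsymbol\zeta&=\langle\lVert\mathbf q\times\mathbf u+\tau\dot{\mathbf u}\rVert^2\rangle,\\ \boldsymbol\zeta^\top\mathbf J_k\boldsymbol\zeta&=\min_{\mathbf b}\langle\lVert\mathbf u\times(\mathbf q\times\boldsymbol\omega+\tau\dot{\boldsymbol\omega}+\mathbf b)\rVert^2\rangle.\end{aligned}\tag{9}$$

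The minimizer $\mathbf b_{\zeta}$ is linear in $\boldsymbol\zeta$. Setting

$$\mathbf G\boldsymbol\zeta=(\mathbf I-\mathbf u\mathbf u^\top)(\mathbf q\times\boldsymbol\omega+\tau\dot{\boldsymbol\omega}+\mathbf b_\zeta)$$

gives $\mathbf J_k=\langle\mathbf G^\top\mathbf G\rangle$. The normal equations for $\mathbf b$ give $\langle\mathbf G\rangle=\mathbf 0$.

### C. Quantification of the Fundamental Calibration Error

We first consider an ideal magnetometer, $\mathbf n=\mathbf 0$, and establish three results.

**(i) The magnitude leaves only a rotation and a delay.** Assume (E1). Let the true and trial coefficients both satisfy $\lVert\mathbf N\rVert\le1/5$ and $\Omega\lVert\mathbf K\rVert\le\gamma$, where $11\kappa\gamma\le1$. If $|\lVert\mathbf u'\rVert^2-1|\le\mu$ on the record, then

$$\mathbf u'=\mathbf Q(\mathbf u+\tau\dot{\mathbf u})+O\big(\kappa(\mu+\gamma^2)\big)\tag{10}$$

for a constant rotation $\mathbf Q$ and a constant $\tau$. The implied constant is absolute.

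**(ii) Achievable error.** For small sensor errors, (8) has a unique solution near the truth, and Newton's method reaches it from any start in a fixed neighborhood. As $\sigma\to0$,

$$\varepsilon_{\rm vec}^2=\frac{B_e^2\sigma^2}{T}\operatorname{tr}(\mathbf\Gamma_k\mathbf J_k^{-1})+o(\sigma^2).\tag{11}$$

For the 18+3 variant, this holds with $k=3$ under (E2) and (E3), with no further restriction on the platform field. Its output is exactly $\mathbf Q\mathbf u$ for a constant rotation $\mathbf Q$. For the 17+4 variant, it holds with $k=4$ under (E1) and (E2) for small $\mathbf K$, with an $O(\lVert\mathbf K\rVert)$ correction to the trace.

**(iii) Lower bound.** Assume (E2). Let an arbitrary estimator use both records, the exact Earth-frame field, and an attitude reference known only to be accurate within a fixed $\alpha>0$. Then

$$\liminf_{\sigma\to0}\ \sup\frac{\varepsilon_{\rm vec}^2}{\sigma^2}\ \ge\ \frac{B_e^2}{T}\operatorname{tr}(\mathbf\Gamma_3\mathbf J_3^{-1})\ \ge\ \frac{2B_e^2}{T\langle\lVert\boldsymbol\omega\rVert^2\rangle}.\tag{12}$$

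The supremum runs over any fixed neighborhood of the given platform, flight and bias.

#### Proof of (i)

Since $\lVert\dot{\mathbf u}\rVert\le\Omega$, we have $\kappa\ge1$ and hence $\gamma\le1/11$. In (5), $\lVert\mathbf L^{\pm1}\rVert\le3/2$ and $\Omega\lVert\mathbf H\rVert\le3\gamma$. The last term $\mathbf h=\mathcal D_{\mathbf K'}\mathbf H\dot{\mathbf u}$ satisfies

$$\mathbf h=\mathbf H\dot{\mathbf u}-\mathbf K'\dot{\mathbf h},\qquad \sup\lVert\mathbf h\rVert\le1.1\,\Omega\lVert\mathbf H\rVert\le3.3\gamma.$$

Set $\mathbf W=\mathbf L^\top\mathbf L-(1-\lVert\mathbf c\rVert^2)\mathbf I$, $\mathbf a=\mathbf L^\top\mathbf c$ and $\mathbf L^\top\mathbf H=\mathbf C+\tau\mathbf I$ with traceless $\mathbf C$. Because $\mathbf u\cdot\dot{\mathbf u}=0$,

$$\lVert\mathbf u'\rVert^2-1=\mathbf u^\top\mathbf W\mathbf u+2\mathbf a\cdot\mathbf u+2\mathbf u^\top\mathbf C\dot{\mathbf u}+R,$$

$$R=2\mathbf c\cdot\mathbf h+\lVert\mathbf h\rVert^2-2(\mathbf L\mathbf u)\cdot\mathbf K'\dot{\mathbf h}.$$

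Let $\xi$ be the left side of the inequality in (E1). Then

$$|R|\le6.6\gamma\lVert\mathbf c\rVert+6.93\gamma\Omega\lVert\mathbf H\rVert\le5.2\gamma\xi+10.4\gamma\Omega|\tau|.$$

By (E1), $\xi\le\kappa(\mu+\sup|R|)$. Using $5.2\kappa\gamma<1/2$ and $\Omega|\tau|\le4.5\gamma$, we obtain

$$\xi\le2\kappa\mu+95\kappa\gamma^2.$$

In the polar decomposition $\mathbf L=\mathbf Q\mathbf\Sigma$, we have $\lVert\mathbf\Sigma-\mathbf I\rVert\le\min(\tfrac12,\lVert\mathbf W\rVert+\lVert\mathbf c\rVert^2)=O(\xi)$. Also $\mathbf c=O(\xi)$, $\mathbf H\dot{\mathbf u}=\tau\mathbf Q\dot{\mathbf u}+O(\xi)$ and $\mathbf K'\dot{\mathbf h}=O(\gamma^2)$. Substitution in (5) gives (10). ∎

#### Proof of (ii)

Both residuals vanish identically at the truth for error-free data. Variations of the weights in (8) therefore do not enter the linearization. With $\mathcal L\mathbf f=\dot{\mathbf f}+\boldsymbol\omega\times\mathbf f$,

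$$\delta r_1=\mathbf u\cdot\delta\mathbf u,\qquad \delta\mathbf r_2=\mathcal L\,\delta\mathbf u+\mathbf u\times(\delta\boldsymbol\beta-\boldsymbol\eta).\tag{13}$$

The Jacobi identity and differentiation of $\dot{\mathbf u}=\mathbf u\times\boldsymbol\omega$ give

$$\mathcal L(\mathbf q\times\mathbf u)=\mathbf u\times(\mathbf q\times\boldsymbol\omega),\qquad \mathcal L\dot{\mathbf u}=\mathbf u\times\dot{\boldsymbol\omega}.\tag{14}$$

The bias contained in $\tilde{\boldsymbol\omega}$ does not change the span of the $\mathbf a_j$.

Consider the 18+3 variant. The derivative of the magnitude equations along the 18 modes is the Gram matrix of their radial parts, which is invertible by (E3). Their derivative along rotations and bias is zero. By (14), the derivative of the rate equations along rotations and bias is also a Gram matrix, invertible by (E2). The Jacobian is thus block triangular and invertible.

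For the 17+4 variant at $\mathbf K=\mathbf 0$, the delay mode $\dot{\mathbf u}$ has no radial part, so the same argument applies with (E1). Smoothness extends invertibility to small $\mathbf K$ and changes the inverse by $O(\lVert\mathbf K\rVert)$.

The equations are smooth in $\mathbf m$, in $\tilde{\boldsymbol\omega}\in C^2$ and, after integration by parts, in the running integral of $\mathbf y$. The implicit function theorem gives a locally unique solution, and the invertible Jacobian gives local Newton convergence.

In the 18+3 variant, the magnitude equations hold on the whole family (7). The six rate equations restricted to this family have an invertible Jacobian and hence a solution. By uniqueness it is the solution of (8), so $\mathbf u'=\mathbf Q\mathbf u$ exactly.

By (13) and (14), the linearized rate equations fit $\mathbf u\times(\mathbf q\times\boldsymbol\omega+\tau\dot{\boldsymbol\omega}+\delta\boldsymbol\beta)$ to $\mathbf u\times\boldsymbol\eta$ by least squares. Eliminating the bias gives

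$$\boldsymbol\zeta=\mathbf J_k^{-1}\langle\mathbf G^\top\boldsymbol\eta\rangle,\qquad \operatorname{Cov}\boldsymbol\zeta=\frac{\sigma^2}{T}\mathbf J_k^{-1}.\tag{15}$$

Together with (9), this is the leading term of (11).

It remains to bound the remainder. Let $\rho=\sup_t\lVert\int^t\boldsymbol\eta\rVert$. The solution is exact at $\rho=0$ for every nearby $\tilde{\boldsymbol\omega}$, so the remainder is

$$O\big(\rho^2+\rho\lVert\tilde{\boldsymbol\omega}-\boldsymbol\omega-\boldsymbol\beta\rVert_{C^2}\big),$$

which has mean square $o(\sigma^2)$. By Gaussian tail bounds, the data leave the neighborhood with probability $o(\sigma^2)$. Returning the start value whenever the iteration fails within a fixed compact set of admissible coefficients makes this event negligible. ∎

#### Proof of (iii)

We construct flights that the magnetometer cannot distinguish. Let $\mathbf Q$ be the rotation with rotation vector $\mathbf q$. Apply (7), change the bias to $\boldsymbol\beta+\mathbf b_q$, and take the rate

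$$\boldsymbol\omega_q=\mathbf Q\big[\boldsymbol\omega-\big(\mathbf u\cdot(\mathbf q\times\boldsymbol\omega+\mathbf b_q)\big)\mathbf u\big].$$

Since $\mathbf Q\dot{\mathbf u}=\mathbf Q\mathbf u\times\boldsymbol\omega_q$, this is a valid flight in the same background field. For small $\mathbf q$, its attitude stays within $\alpha$ of the original one. The whole family can therefore share one attitude reference and one magnetometer record.

Only the gyroscope depends on $\mathbf q$. The derivative of its mean at $\mathbf q=\mathbf 0$ is $\mathbf G$, so the Fisher information is

$$\mathbf F(\mathbf q)=\frac{T}{\sigma^2}\big(\mathbf J_3+O(\lVert\mathbf q\rVert)\big).$$

We use the van Trees inequality [11]. Take a smooth, compactly supported prior with information matrix $\mathbf F_0$. The prior-averaged mean-square error of any estimator of a smooth vector function of $\mathbf q$ is at least

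$$\operatorname{tr}\big[\mathbf\Psi(\bar{\mathbf F}+\mathbf F_0)^{-1}\mathbf\Psi^\top\big],$$

where $\mathbf\Psi$ and $\bar{\mathbf F}$ are the prior averages of the function's Jacobian and of $\mathbf F$.

Apply this to $B_e\mathbf Q\mathbf u(t)$ and average over $t$. Choose a prior with radius proportional to $\sqrt\sigma$, so that $\mathbf F_0=O(1/\sigma)$. Then $\sigma^2(\bar{\mathbf F}+\mathbf F_0)\to T\mathbf J_3$ and $\langle\mathbf\Psi^\top\mathbf\Psi\rangle\to B_e^2\mathbf\Gamma_3$. The supremum is at least the prior average, which proves the first inequality.

For the second, $\mathbf\Gamma_3=\mathbf I-\langle\mathbf u\mathbf u^\top\rangle$ has eigenvalues in $[0,1]$ that sum to 2. Hence $\operatorname{tr}\mathbf\Gamma_3^{1/2}\ge2$. Taking $\mathbf b=\mathbf 0$ in (9) gives $\operatorname{tr}\mathbf J_3\le2\langle\lVert\boldsymbol\omega\rVert^2\rangle$. The Cauchy-Schwarz inequality $(\operatorname{tr}\mathbf\Gamma_3^{1/2})^2\le\operatorname{tr}(\mathbf\Gamma_3\mathbf J_3^{-1})\operatorname{tr}\mathbf J_3$ completes the proof. ∎

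## III. Sensor Error Models

The following bounds are first order in the sensor errors. Let $\lambda$ be the largest eigenvalue of $\mathbf J_k^{-1}\mathbf\Gamma_k$.

### A. Gyroscope

The expression for $\boldsymbol\zeta$ in (15) holds for any small rate error. It comes from an orthogonal projection, so $\boldsymbol\zeta^\top\mathbf J_k\boldsymbol\zeta\le\langle\lVert\boldsymbol\eta\rVert^2\rangle$. A deterministic error therefore contributes at most

$$B_e\sqrt{\lambda\langle\lVert\boldsymbol\eta\rVert^2\rangle}.\tag{16}$$

The model of [8] also contains a drifting bias with standard deviation $\sigma_b$ and time constant $\tau_b$. As a Gauss-Markov process, its spectral density at angular frequency $s$ is at most $2\sigma_b^2/(\tau_bs^2)$.

Let $g$ be a component of $\mathbf G\boldsymbol\zeta$ for fixed $\boldsymbol\zeta$, extended by zero between legs. Since $\langle\mathbf G\rangle=\mathbf 0$, its primitive $\Phi$ vanishes at both ends of the flight, whose total span we call $T_s$. For one bias component $\beta(t)$, Parseval's identity and Wirtinger's inequality give

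$$\operatorname{Var}\int g\beta\,dt\le\frac{2\sigma_b^2}{\tau_b}\int\Phi^2dt\le\frac{2\sigma_b^2T_s^2}{\pi^2\tau_b}\int g^2dt.$$

Thus (11) remains an upper bound after the replacement

$$\sigma^2\to\sigma^2+\frac{2\sigma_b^2T_s^2}{\pi^2\tau_b}.\tag{17}$$

### B. Magnetometer

The 18+3 variant reads the delay from a radial signal of order $\lVert\mathbf K\rVert$, so it is fragile under magnetometer errors. We therefore use the 17+4 variant, at leading order in $\mathbf K$.

Choose 17 modes $\mathbf d_i$ with mutually orthogonal, nonzero radial parts $f_i$, and set $\tilde{\mathbf n}=\mathbf S^{-1}\mathbf n/B_e$. By (13), mode $i$ receives the coefficient $-\langle f_i\,\mathbf u\cdot\tilde{\mathbf n}\rangle/\langle f_i^2\rangle$. The rate equations add a rotation and a delay to each mode, and we call the result $\mathbf d_i^*$. As in (16), the addition has rms size at most $\sqrt{\lambda\langle\lVert\mathcal L\mathbf d_i\rVert^2\rangle}$.

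Suppose $\mathbf S^{-1}\mathbf n$ is stationary and zero-mean, with two-sided spectral density at most $\sigma_m^2\mathbf I$. The normalized projections $\langle f_i\,\mathbf u\cdot\tilde{\mathbf n}\rangle/\langle f_i^2\rangle^{1/2}$ then have covariance at most $\sigma_m^2\mathbf I/(B_e^2T)$. The term $\mathcal L\tilde{\mathbf n}$ acts on the rate equations like gyroscope noise of level at most $(\Omega+\max\lVert\boldsymbol\omega\rVert)\sigma_m/B_e$. The rms field error caused by the resulting coefficient errors is therefore

$$\varepsilon_{\rm mag}\le\frac{\sigma_m}{\sqrt T}\left[\Big(\sum_i\frac{\langle\lVert\mathbf d_i^*\rVert^2\rangle}{\langle f_i^2\rangle}\Big)^{1/2}+(\Omega+\max\lVert\boldsymbol\omega\rVert)\sqrt{\operatorname{tr}(\mathbf\Gamma_4\mathbf J_4^{-1})}\right].\tag{18}$$

The compensated output also retains the sensor's own noise.

## IV. Calibration Flight

Consider a multirotor flying 20 circles in one direction and then retracing them, for $T=660$ s in total. Its attitude is

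$$\mathbf R_{eb}=\mathbf R_z(\psi)\mathbf R_x(\vartheta)\mathbf R_z(\varphi),\qquad \cos\vartheta=\tfrac45,\qquad \varphi=-\tfrac45\psi,$$

with $|\dot\psi|=\nu=80\pi/T=0.381$ rad/s. Neglecting drag, this is a circle of radius 51 m flown at 19 m/s. The duration, number of excitations and tilt range are comparable to those of the calibration flight in [8].

Take the Earth-frame field direction $\hat{\mathbf B}=(0,\tfrac5{13},\tfrac{12}{13})$, which has inclination $67^\circ$. Then $\mathbf u=\mathbf R_z(-\varphi)\mathbf v$, where

$$\mathbf v=\Big(\tfrac5{13}\sin\psi,\ \ \tfrac{36}{65}+\tfrac4{13}\cos\psi,\ \ z_0-z_1\cos\psi\Big),\qquad z_0=\tfrac{48}{65},\quad z_1=\tfrac3{13}.$$

In the frame of $\mathbf v$, with $w=3\nu/5=0.2285$ rad/s and one sign for each leg,

$$\boldsymbol\omega=\pm w\,\mathbf e_y,\qquad \dot{\mathbf u}=\pm w(-v_z,0,v_x),\qquad \dot{\boldsymbol\omega}=-\tfrac43w^2\mathbf e_x.$$

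The harmonics $e^{i(j\varphi+l\psi)}$ with $|j|\le4$ average to zero on a leg unless $j=l=0$. All averages below can therefore be taken independently over $\varphi$, $\psi$ and the sign. In particular,

$$\langle v_x^2\rangle=0.07396,\qquad \langle v_y^2\rangle=0.35408,\qquad \langle v_z^2\rangle=0.57195.$$

**Rate information.** If $\tilde{\mathbf q}$ denotes $\mathbf q$ in the frame of $\mathbf v$, then

$$\lVert\mathbf u\times(\mathbf q\times\boldsymbol\omega)\rVert^2=w^2\big[\tilde q_x^2+q_z^2-(\tilde q_xv_z-q_zv_x)^2\big].$$

Cross terms of rotation with delay or bias cancel between the legs. The delay-bias term vanishes after averaging over $\varphi$, because $\langle v_xv_z\rangle=0$. Hence

$$\begin{aligned}\mathbf J_4&=w^2\operatorname{diag}\Big(\tfrac{1-\langle v_z^2\rangle}2,\ \tfrac{1-\langle v_z^2\rangle}2,\ 1-\langle v_x^2\rangle,\ \tfrac{16}9w^2(1-\langle v_x^2\rangle)\Big),\\ \mathbf\Gamma_4&=\operatorname{diag}\Big(\tfrac{1+\langle v_z^2\rangle}2,\ \tfrac{1+\langle v_z^2\rangle}2,\ 1-\langle v_z^2\rangle,\ w^2(1-\langle v_y^2\rangle)\Big).\end{aligned}$$

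The leading $3\times3$ blocks are $\mathbf J_3$ and $\mathbf\Gamma_3$. The Gram matrix of the bias terms equals $\mathbf\Gamma_3$ and is positive definite, so (E2) holds. Numerically,

$$\mathbf\Gamma_4\mathbf J_4^{-1}=w^{-2}\operatorname{diag}(3.672,\ 3.672,\ 0.462,\ 0.392).\tag{19}$$

**Magnitude information.** Table II lists 17 modes at $\mathbf K=\mathbf 0$. Here $j$ is the harmonic order of the radial part in $\varphi$. Each row with $j>0$ also stands for a second mode, obtained by turning the $x$ and $y$ axes through $90^\circ/j$. The constants are

$$z_2=\frac{\langle(1-v_z^2)v_z\rangle}{\langle1-v_z^2\rangle}=0.6466,\qquad z_3=\frac{\langle v_x^2v_z^2\rangle}{\langle v_z^4\rangle}=0.1072.$$

**Table II. Modes with orthogonal radial parts $f=\mathbf u\cdot\mathbf d$**

| Mode $\mathbf d$ | $j$ | $\langle\lVert\mathbf d\rVert^2\rangle$ | $\langle f^2\rangle$ | Ratio, rounded up |
|---|---|---|---|---|
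| $\mathbf u$ | 0 | 1 | 1 | 1 |
| $\mathbf e_z-z_0\mathbf u$ | 0 | 0.4547 | 0.02663 | 17.1 |
| $(u_z-2z_0)\mathbf e_z+(z_0^2-z_1^2/2)\mathbf u$ | 0 | 0.3029 | 0.0003545 | 855 |
| $\mathbf e_x$ | 1 | 1 | 0.2140 | 4.68 |
| $(u_z-z_2)\mathbf e_x$ | 1 | 0.03507 | 0.003715 | 9.45 |
| $u_x\mathbf e_x-u_y\mathbf e_y$ | 2 | 0.4280 | 0.1208 | 3.55 |
| $\dot u_z\mathbf e_z/w$ | 0 | 0.07396 | 0.04132 | 1.80 |
| $\mathbf e_z\times\dot{\mathbf u}/w$ | 0 | 0.5720 | 0.1451 | 3.95 |
| $\dot u_x\mathbf e_z/w$ | 1 | 0.2860 | 0.1928 | 1.49 |
| $(\dot u_z\mathbf e_x+z_3\dot u_x\mathbf e_z)/w$ | 1 | 0.07725 | 0.01411 | 5.48 |
| $(\dot u_x\mathbf e_x-\dot u_y\mathbf e_y)/w$ | 2 | 0.5720 | 0.09319 | 6.14 |

Products of different radial parts average to zero by their dependence on $\varphi$, by reversal of the flight direction, by oddness in $\psi$, or by the choice of $z_0,\dots,z_3$. This proves (E1).

For (E3), take $\mathbf K_0=\operatorname{diag}(1,-1,0)$ and $u_+=u_x+iu_y$. The function $\mathbf u^\top\mathbf K_0\ddot{\mathbf u}=\operatorname{Re}(u_+\ddot u_+)$ has $j=2$ and is even under reversal. It could lie in the span of the radial parts only if $u_+\ddot u_+$ were a constant multiple of $u_+^2$. That is impossible, since $u_+$ contains the three frequencies $\nu/5$, $4\nu/5$ and $9\nu/5$. Thus (E3) holds for almost every $\mathbf K$.

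## V. Results

We evaluate the leading-order formulas with the parameters of [8]: $B_e=50\,000$ nT, $\sigma=3.6\times10^{-5}\ \mathrm{rad}/\sqrt{\mathrm s}$, $\sigma_b=4.8\times10^{-6}$ rad/s and $\tau_b=3600$ s.

### A. Calibration with Ideal Magnetometers

The common factor is $B_e\sigma/(w\sqrt T)=0.3067$ nT. By (19), it is multiplied by $\sqrt{7.807}$ for the 18+3 variant and by $\sqrt{8.199}$ for the 17+4 variant. Allowing one minute for the turnaround, so that $T_s=720$ s, (17) raises the error by a factor of at most 1.24.

We compare this with the regression of [8] on the same flight. To leading order, its error is $B_e$ times the orthogonal projection of the proxy direction error onto the regressors. These include the constant vector $\mathbf e_z$. An Earth-frame attitude error $\boldsymbol\theta(t)$ therefore causes an error of at least

$$B_e\left|\langle\boldsymbol\theta\cdot(\hat{\mathbf B}\times\mathbf R_{eb}\mathbf e_z)\rangle\right|.$$

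The mean of the cross product has norm $4/13$. A constant error $\alpha$ about the magnetic east axis thus gives at least $\tfrac4{13}B_e\alpha$. The time average of a random walk has variance $\sigma^2T/3$, so gyroscope noise alone gives at least $\tfrac4{13}B_e\sigma\sqrt{T/3}$ for $\nu T\gg1$. This bound grows with $T$, whereas (11) decreases.

The static models of [1]–[6] cannot remove the eddy field on this flight to leading order, because it is odd under reversal while their modes are even. For $\mathbf K=\operatorname{diag}(1,-1,0)$ ms, the last row of Table II gives a residual of 8.6 nT.

**Table III. Leading-order rms vector error**

| Method | Error |
|---|---|
| Regression of [8], constant $0.1^\circ$ tilt error | $\ge26$ nT |
| Regression of [8], exact initial attitude, white gyroscope noise | $\ge8.2$ nT |
| Static calibration, eddy matrix as above | $\ge8.6$ nT |
| **18+3 variant** | **0.86 nT** |
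| **17+4 variant** | **0.88 nT** |
| 17+4 variant with bias drift | $\le1.1$ nT |
| Lower bound (12), this flight | 0.86 nT |
| Lower bound (12), any flight of equal duration and rms rate | 0.43 nT |

For the 18+3 variant, the error on any later flight is the same constant rotation. Its rms effect at equal field strength is at most $B_e\sigma\sqrt{\operatorname{tr}\mathbf J_3^{-1}/T}\approx0.99$ nT. The field magnitude is recovered exactly, so the projection error of the scalar model is absent as well.

### B. Calibration with Non-Ideal Magnetometers

The first three modes of Table II have the form $g(u_z)\mathbf e_z+\text{const}\cdot\mathbf u$. In the frame of $\mathbf v$, they give

$$\mathcal L\mathbf d=\pm w\big(g,\ 0,\ v_x\,dg/du_z\big).$$

Reversal makes this orthogonal to the bias and delay weights. After averaging over $\varphi$, its product with a rotation weight is proportional to $v_xv_y\,dg/du_z$, which is odd in $\psi$. Hence $\mathbf d^*=\mathbf d$ for these modes.

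Every other mode has frequencies of at most $9\nu/5=3w$, so $\mathcal L$ increases its rms size by a factor of at most $4w$. Passing from $\mathbf d$ to $\mathbf d^*$ then costs a factor of at most $1+4w\sqrt\lambda<8.67$. With the record low-pass filtered at $\Omega=1$ rad/s, (18) gives

$$\varepsilon_{\rm mag}\le\Big(\sqrt{874+8.67^2\cdot67.4}+15.4\Big)\frac{\sigma_m}{\sqrt T}<93\,\frac{\sigma_m}{\sqrt T}.$$

This is at most 0.08 nT for the fluxgate white-noise floor of $0.022\ \mathrm{nT}/\sqrt{\mathrm{Hz}}$ used in [8], and at most 0.37 nT for $0.1\ \mathrm{nT}/\sqrt{\mathrm{Hz}}$.

## VI. Discussion

The error formula of [8] correctly describes a field proxy. The large calibration residual arises when that proxy is used as a regression target. Equation (8) asks the inertial sensors for only three or four constants, and their noise averages out.

A coarse attitude remains useful for two purposes. It supplies a start value through the regression of [8], and it allows the Earth's rate of $7.3\times10^{-5}$ rad/s to be removed from the gyroscope. By (16), a $0.1^\circ$ error in that correction adds less than 0.06 nT. Rotating the compensated vector into the Earth frame for mapping is a separate step, which still requires accurate attitude.

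The results have the following limits.

- The optimality statement is local and asymptotic in the noise. We have not quantified the Newton neighborhood. The lower bound does not cover statistical attitude information from additional sensors, such as star trackers.
- The flat spectral bound does not cover the $1/f$ noise and thermal drifts modeled in [8]. Unmodeled intensity changes act as radial magnetometer errors, and an error shaped like the third mode of Table II is amplified about 29-fold.
- Gyroscope scale and axis errors must be calibrated beforehand. For uncalibrated errors of 100 ppm, (16) guarantees only about 10 nT.
- Nonlinear and time-varying platform fields are excluded, as in [8].

## VII. Conclusion

Vector TL calibration, including eddy currents, is not intrinsically first-order sensitive to attitude error. The field magnitude determines all but a rotation and a delay, and gyroscope rates supply the rest. With an ideal magnetometer and generic eddy coefficients, the optimal small-noise error is $B_e\sigma\sqrt{\operatorname{tr}(\mathbf\Gamma_3\mathbf J_3^{-1})/T}$, and the proposed estimator attains it. For a tactical-grade gyroscope and an 11-minute flight, this is about 1 nT, the level that [8] reports for scalar calibration. Simulations and flight tests are needed to establish how closely real sensors approach it.

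## References

[1] R. Alonso and M. D. Shuster, "Complete linear attitude-independent magnetometer calibration," *J. Astronaut. Sci.*, vol. 50, pp. 477–490, 2002.

[2] Y. Wu and S. Luo, "On misalignment between magnetometer and inertial sensors," *IEEE Sensors J.*, vol. 16, pp. 6288–6297, 2016.

[3] Y. Wu, D. Zou, P. Liu, and W. Yu, "Dynamic magnetometer calibration and alignment to inertial sensors by Kalman filtering," arXiv:1612.01044, 2016.

[4] M. Kok and T. B. Schön, "Magnetometer calibration using inertial sensors," *IEEE Sensors J.*, vol. 16, pp. 5679–5689, 2016.

[5] S. Rodríguez-Martínez and G. Troni, "Full magnetometer and gyroscope bias estimation using angular rates: Theory and experimental evaluation of a factor graph-based approach," arXiv:2412.09690, 2024.

[6] C. Huang, G. Hendeby, and I. Skog, "Joint magnetometer-IMU calibration via maximum a posteriori estimation," arXiv:2505.16662, 2025.

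[7] P. Leliak, "Identification and evaluation of magnetic-field sources of magnetic airborne detector equipped aircraft," *IRE Trans. Aerosp. Navig. Electron.*, vol. ANE-8, pp. 95–105, 1961.

[8] A. Hager, T. H. Bryne, and M. Jukić, "Scalar and vector airborne platform calibration using quantum and classical magnetometers and inertial sensors," arXiv:2605.04951, 2026.

[9] R. Yang and Y. Bar-Shalom, "Fusion-based dynamic platform magnetic compensation: Beyond the Tolles-Lawson approach," arXiv:2608.26525, 2026.

[10] R. P. Boas, *Entire Functions*. New York: Academic Press, 1954.

[11] R. D. Gill and B. Y. Levit, "Applications of the van Trees inequality: A Bayesian Cramér-Rao bound," *Bernoulli*, vol. 1, pp. 59–79, 1995.
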